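\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\ndZ}{\mathbb{Z}}
\newcommand{\mM}{\mathsf{M}}
\newcommand{\bT}{\boldsymbol{T}}
\newcommand{\bF}{\boldsymbol{F}}
\newcommand{\bq}{\boldsymbol{q}}
\newcommand{\mfL}{\mathfrak{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}

\title{An elementary proof of quenched local convergence\\
for Boltzmann planar maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stufler (2021) proved that large regular critical Boltzmann planar maps
converge locally in the quenched sense. We give a short proof that takes no
limit theorem for trees or maps as input. It applies to all critical weight
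sequences and yields almost sure convergence.
\end{abstract}

\section{Introduction}

A planar map is a connected multigraph drawn on the sphere without crossings,
up to orientation-preserving homeomorphism. In a Boltzmann model each face
contributes a weight that depends on its degree. The bijection of Bouttier,
Di Francesco and Guitter~\cite{BDG} turns maps into labelled trees called
mobiles, and under a Boltzmann law the mobile is a multi-type Galton--Watson
tree~\cite{MM,Mi}.

Stephenson~\cite{Ste} determined the limit law of the neighbourhood of the root
edge in a large Boltzmann map, following work on triangulations~\cite{AS},
quadrangulations~\cite{Kr,CMM} and bipartite maps~\cite{BS}. For regular
critical weights, Stufler~\cite[Thm.~1]{Q} proved the quenched statement: the
proportion of vertices, half-edges or faces with a given neighbourhood converges
in probability to a constant. His proof uses the limit theorems for rerooted
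multi-type trees from~\cite{R}, Stephenson's results on tree sizes and on the
mean of the label increments, an extension of the bijection to infinite mobiles,
and a giant component argument for maps whose mobile consists of two trees.
Bernard and Stephenson~\cite{BeS} recently simplified the proof of a related
limit for multi-type trees, which concerns the vicinity of the root under
conditioning on a single type.

Here we derive Stufler's theorem directly from the branching description of the
mobile, without any of these ingredients. The simplification comes from proving
only \emph{lower} bounds for the frequencies of types and of neighbourhoods.
These follow from Fatou's lemma, and criticality shows that they already account
for all the mass. No moment estimates are needed, so the regularity assumption
disappears as well; see Theorem~\ref{te:main}.

Several ideas are borrowed. Playing a concentration inequality for fringe
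subtrees against a subexponential conditioning is the method
of~\cite[Lem.~1]{R}. Dembo, M\"orters and Sheffield~\cite[Lem.~3.1]{DMS} used
supermultiplicativity to bound the cost of such a conditioning. The tree with a
backward spine goes back to Aldous~\cite{Al}, and we construct it as
in~\cite{DMS}. Reversing the order of children to centre the labels appears
in~\cite{Mi,MW}. That low labels shield a neighbourhood from the rest of the
tree is the principle behind~\cite{CMM,BS,Ste,Q}. Changing the kind of root by
degree biasing is as in~\cite{DS}.

\section*{Notation}

We write $\mfL(X)$ for the law of $X$, and $\mfL(X\mid Y)$ for its conditional
law given $Y$. For an event $B$, the expectation of $X\mathbf 1_B$ is
$\Ex[X;B]$. A finite tree $T$ has $|T|$ vertices, of which $\#_iT$ have
type~$i$.

\section{Preliminaries}

\subsection{Local topologies}

Let $u$ be a vertex, half-edge or face of a map $M$. The neighbourhood
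$U_r(M,u)$ consists of the vertices within distance $r$ of $u$ (of its ends, or
of its boundary), together with all edges between them. It is a map rooted
at~$u$. Rooted maps converge \emph{locally} if each $U_r$ is eventually
constant. Adding the limits, which are locally finite maps, gives a Polish space
for each of the three kinds of root. A function on this space is \emph{local} if
it depends only on some $U_r$. Weak convergence of laws is equivalent to
convergence of the integrals of all local functions with values in $[0,1]$.

\subsection{Fringe subtrees}

The \emph{fringe subtree} $T_w$ of a rooted plane tree $T$ consists of the
vertex $w$ and its descendants, with their types and labels. Labelled trees are
identified if their labels differ by a constant. We let $N_F(T)$ count the
non-root vertices $w$ with $T_w=F$, and $N_i(T)$ the non-root vertices of
type~$i$.

\subsection{Classical tools}

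We use the following textbook facts.
\begin{itemize}
\item \emph{Perron--Frobenius.} An irreducible non-negative matrix with spectral
radius $1$ has positive left and right eigenvectors for the eigenvalue $1$,
unique up to scaling.
\item \emph{Fekete.} Let $h_m\in[0,1]$ satisfy $h_{m+m'}\ge h_mh_{m'}$, and let
$d$ be the greatest common divisor of the set $\{m\ge1:h_m>0\}$, assumed
non-empty. Then $h_m>0$ for all large multiples $m$ of $d$, and $h_m^{1/m}$
converges along them.
\item \emph{Azuma--Hoeffding.} A sum of at most $N$ martingale differences, each
bounded by $1$ in absolute value, exceeds $t$ in absolute value with probability
at most $2e^{-t^2/(2N)}$.
\item \emph{Oscillation.} A real random walk whose i.i.d.\ steps are symmetric
and not almost surely zero is almost surely unbounded below.
\end{itemize}

\section{Boltzmann planar maps}

This section recalls the model and its encoding, from~\cite{BDG}
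and~\cite[Props.~1 and~3]{Mi}, and from~\cite{MM} in the bipartite case. See
also~\cite[Sec.~2]{MW} and~\cite[Sec.~5]{Ste}. No other results on maps enter
the proof of Theorem~\ref{te:main}.

\subsection{The Boltzmann distribution}

Fix non-negative weights $\bq=(q_k)_{k\ge1}$ with $q_k>0$ for some $k\ge3$. A
map with an oriented root edge and a marked vertex has weight
$\prod_f q_{\deg(f)}$, the product being over its faces. We assume that $\bq$ is
\emph{admissible}, meaning that the total weight is finite. The \emph{size} of a
map is its number of vertices, of edges, or of faces; we fix one of these three
choices. The random map $\mM_n$ is drawn from the maps of size $n$ with
probability proportional to its weight.

A map is \emph{positive} if its root edge points away from the marked vertex,
and \emph{neutral} if both ends of the root edge are at the same distance from
it. Let $x>1$ be one plus the total weight of the positive maps, and let $y^2$,
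with $y\ge 0$, be the total weight of the neutral maps.

\subsection{Mobiles and branching processes}

A \emph{mobile} is a rooted plane tree with \emph{white} vertices of types
$1,2$ and \emph{black} vertices of types $3,4$. All children of a type $1$
vertex have type $3$. A type $2$ vertex has one child, of type $4$. Children of
black vertices are white. Each vertex $v$ has a label $\ell(v)$, which lies in
$\ndZ$ for types $1,3$ and in $\frac12+\ndZ$ for types $2,4$. A black vertex has
the label of its parent. If its parent is $v_0=v_{s+1}$ and its children are
$v_1,\dots,v_s$ in order, then
\begin{equation}\label{eq:rule}
\ell(v_{j+1})-\ell(v_j)\ \ge\ -\tfrac12\bigl(\mathbf 1_{v_j\text{ has type }1}
+\mathbf 1_{v_{j+1}\text{ has type }1}\bigr),\qquad 0\le j\le s.
\end{equation}
For a black root, the rule is read with an imaginary parent. A black vertex $v$
with $k$ children of type $1$ and $k'$ of type $2$ is assigned
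\begin{equation}\label{eq:deg}
\deg(v)=\begin{cases}2+2k+k'&\text{if $v$ has type }3,\\
1+2k+k'&\text{if $v$ has type }4.\end{cases}
\end{equation}

The \emph{brood} of a vertex is the ordered list of its children, with their
types and their labels relative to its own. The random mobile $\bT(i)$ starts
from a root of type $i$, and its vertices choose their broods independently. A
type $1$ vertex has $k\ge0$ children with probability $x^{-1}(1-x^{-1})^k$. A
black vertex chooses each brood allowed by~\eqref{eq:rule} with probability
\begin{equation}\label{eq:brood}
\frac{q_{2+2k+k'}\,x^ky^{k'}}{1-x^{-1}}\quad\text{(type 3)},\qquad
\frac{q_{1+2k+k'}\,x^ky^{k'}}{y}\quad\text{(type 4)}.
\end{equation}
Admissibility implies that these are probability distributions and that
$\bT(i)$ is almost surely finite. If all odd weights vanish, then $y=0$ and we
discard the types $2$ and $4$ throughout.

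\subsection{The Bouttier--Di Francesco--Guitter transformation}

Let $T$ be a finite mobile with a root of type $1$, or the result of identifying
the roots of two finite mobiles with roots of type $2$. Arrange the corners of
its white vertices in cyclic contour order, and add an isolated vertex $o$. The
\emph{successor} of a corner with label $\ell$ is the next type $1$ corner with
label $\lceil\ell\rceil-1$, or $o$ if there is none. Join each white corner to
its successor by an arc that follows the contour, so that arcs cross neither
each other nor the tree. Erase the tree edges and the black vertices, and regard
each type $2$ vertex as the midpoint of the edge formed by its two arcs.

The result is a map $\Psi(T)$ with marked vertex $o$. It has
\begin{equation}\label{eq:counts}
1+\#_1T\ \text{ vertices},\qquad \#_1T+\#_3T+\#_4T-1\ \text{ edges},\qquad
\#_3T+\#_4T\ \text{ faces}.
\end{equation}
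Each face contains exactly one black vertex $v$, together with the tree edges
at~$v$. We denote this face by $f_v$. Its degree is $\deg(v)$.

With a root edge determined by the root of $T$, the transformation is a
bijection from the two kinds of trees onto the positive and the neutral maps.
(The one-vertex mobile is set aside; it plays no role for sizes $n\ge3$.) Let
$\bT$ be $\bT(1)$ with probability $2x/(2x+y^2)$, and otherwise two independent
copies of $\bT(2)$ with their roots identified. Let $\bT_n$ be $\bT$ conditioned
on $\Psi(\bT)$ having size $n\ge3$. Then $\Psi(\bT_n)$ is distributed as
$\mM_n$, up to the direction of the root edge. We may therefore take $\bT_n$ to
be the mobile of $\mM_n$. By~\eqref{eq:counts}, $|\bT_n|\ge n-1$.

\subsection{Critical weight sequences}

Let $m_{ij}$ be the mean number of type $j$ children of a type $i$ vertex. The
matrix $A=(m_{ij})$ is finite and irreducible. The sequence $\bq$ is
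\emph{critical} if $A$ has spectral radius $1$. It is \emph{regular critical} if
the offspring numbers also have a finite exponential moment.

For critical $\bq$, let $\alpha$ be the probability vector with
$\alpha A=\alpha$, and set $\alpha_i=0$ for discarded types. For a finite mobile
$F$ with root type $i$, put
\[
p(F)=\Pr(\bT(i)=F),\qquad \pi(F)=\alpha_i\,p(F).
\]
Thus $\pi$ is a probability distribution on finite mobiles.

\section{Quenched local convergence}

\begin{theorem}\label{te:main}
Let $\bq$ be critical, and let size be measured by vertices, edges or faces.
There are integers $a\ge0$ and $d\ge1$ such that $\mM_n$ is defined for all
large $n\in a+d\ndZ$, and for no $n\ge3$ outside this progression. Let $u_n$ be
a uniform vertex, a uniform half-edge, or a uniform face of $\mM_n$. There is a
random infinite, locally finite rooted map $\hat\mM$ with finite face degrees
such that, for any coupling of the maps $\mM_n$,
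\[
\mfL\bigl((\mM_n,u_n)\mid\mM_n\bigr)\longrightarrow\mfL(\hat\mM)
\qquad\text{almost surely}
\]
as $n\to\infty$ in $a+d\ndZ$. The law of $\hat\mM$ depends only on $\bq$ and on
the kind of root.
\end{theorem}

In $(\mM_n,u_n)$ the original root edge and marked vertex are forgotten.
Theorem~\ref{te:main} contains~\cite[Thm.~1]{Q}, which assumes regular
criticality and asserts convergence in probability. Taking expectations in the
half-edge case gives the annealed convergence in~\cite[Thm.~6.1]{Ste}, where
regularity is assumed when conditioning on edges or faces.

\subsection{Proof strategy}

We prove three claims.
\begin{enumerate}
\item[a)] Almost surely, $\#_i\bT_n/|\bT_n|\to\alpha_i$ for every type $i$, and
$N_F(\bT_n)/|\bT_n|\to\pi(F)$ for every finite mobile $F$.
\item[b)] The distribution $\pi$ extends to a mobile with an infinite line of
ancestors, along which the labels of the type $1$ vertices are unbounded below.
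\item[c)] The neighbourhood of a face $f_v$ is determined by the fringe subtree
at any type $1$ ancestor of $v$ whose label is low enough.
\end{enumerate}
By a) and c), counting fringe subtrees gives a lower bound for the frequency of
each neighbourhood. By b), these lower bounds miss no mass, so they are the
limits.

\subsection{Claim a)}

Give weight $\gamma_i=1$ to the types in $\{1\}$, $\{1,3,4\}$ or $\{3,4\}$,
according to whether size counts vertices, edges or faces, and weight
$\gamma_i=0$ to the others. Put $a=2$ in the first case and $a=0$ otherwise.
By~\eqref{eq:counts}, the size of $\Psi(\bT(1))$ is $a+S$, where $S$ is the total
weight of the non-root vertices of $\bT(1)$.

\begin{lemma}\label{le:size}
There is $d\ge1$ such that the size of $\Psi(\bT)$ lies in $a+d\ndZ$ almost
surely, and equals $n$ with probability $e^{-o(n)}$ as $n\to\infty$ in
$a+d\ndZ$.
\end{lemma}

\begin{proof}
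Write $S=Y_1+\dots+Y_G$, where $G$ is the geometric number of children of the
root and the $Y_j$ are the i.i.d.\ weights of their fringe subtrees. Let $h_m$
be the probability that $Y_1+\dots+Y_j=m$ for some $0\le j\le G$. Since $G$ is
memoryless, stopping at the first such $j$ gives
\[
h_{m+m'}\ge h_mh_{m'},\qquad h_m/x\le\Pr(S=m)\le h_m .
\]
The expected weight of $\bT(i)$ is $\mu_i=\sum_{k\ge0}(A^k\gamma)_i$, and
$\sum_i\alpha_i\mu_i=\sum_{k\ge0}\alpha\cdot\gamma=\infty$. By irreducibility
$\mu_1=\infty$. Hence $\sum_m mh_m\ge\Ex[S]=\infty$, which forces
$\limsup h_m^{1/m}=1$. Fekete's lemma now gives a $d$ such that $S\in d\ndZ$
almost surely and $\Pr(S=m)=e^{-o(m)}$ along $d\ndZ$.

It remains to check that neutral maps have their sizes in the same progression.
As in~\cite[Prop.~2.2]{Ste}, exchanging the fringe subtree at a type $2$ vertex
in an outcome of $\bT(1)$ shows that all outcomes of $\bT(2)$ have the same
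weight modulo $d$. So all neutral maps of non-zero weight have congruent sizes.
By irreducibility one of them has at least two vertices, and moving its root
edge makes it positive.
\end{proof}

\begin{lemma}\label{le:conc}
Let $F$ be a finite mobile with root type $i$, and put
$D_F=N_F-p(F)N_i$. For each $\epsilon>0$ there is $c>0$ such that, for large
$n\in a+d\ndZ$,
\[
\Pr\bigl(|D_F(\bT_n)|>\epsilon|\bT_n|\bigr)\le e^{-cn}.
\]
\end{lemma}

\begin{proof}
List the vertices $v_1,v_2,\dots$ of the unconditioned tree $\bT$ in depth-first
order, and let $\cG_k$ be generated by the broods of the first $k$ of them. For
$k\ge2$, set $X_k=\mathbf 1\{\bT_{v_k}=F\}-p(F)$ if $v_k$ exists and has type
$i$, and $X_k=0$ otherwise. The existence and the type of $v_k$ are known from
$\cG_{k-1}$, and its fringe subtree is then a fresh branching tree. Hence
$\Ex[X_k\mid\cG_{k-1}]=0$. Moreover, $X_k$ is $\cG_{k+L-1}$-measurable, where
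$L=|F|$. So the $X_k$ with $k$ in a fixed residue class modulo $L$ are
martingale differences.

On the event $|\bT|=N$ we have $D_F(\bT)=X_2+\dots+X_N$. Applying the
Azuma--Hoeffding inequality to each residue class gives
\[
\Pr\bigl(|\bT|=N,\ |D_F(\bT)|>\epsilon N\bigr)\le
2L\,e^{-\epsilon^2N/(2L^2)} .
\]
Sum over $N\ge n-1$, and divide by the probability $e^{-o(n)}$ from
Lemma~\ref{le:size}.
\end{proof}

By the Borel--Cantelli lemma, almost surely
\begin{equation}\label{eq:good}
D_F(\bT_n)=o(|\bT_n|)\qquad\text{for every finite mobile }F.
\end{equation}
We fix such an outcome for the rest of the proof.

Consider a subsequence along which $N_i(\bT_n)/|\bT_n|\to\nu_i$ for all $i$, so
that $\nu$ is a probability vector. Along it, \eqref{eq:good} gives
$N_F(\bT_n)/|\bT_n|\to\nu_i\,p(F)$ for each $F$ with root type $i$. Let $c_j(F)$
be the number of type $j$ children of the root of $F$. Sorting vertices by the
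fringe subtree of their parent shows that $N_j\ge\sum_F c_j(F)N_F$. Fatou's
lemma yields
\[
\nu_j\ \ge\ \sum_i\nu_i\,\Ex[c_j(\bT(i))]\ =\ (\nu A)_j .
\]
The non-negative vector $\nu-\nu A$ is orthogonal to the positive right
eigenvector of $A$, so it vanishes. Thus $\nu=\alpha$ for every such
subsequence, and Claim~a) follows.

\subsection{Claim b)}

For a finite mobile $F$ with root type $j$, the branching property gives
\[
\sum_{F'}\pi(F')\,\#\{\text{children $w$ of the root of $F'$ with }F'_w=F\}
=\sum_i\alpha_im_{ij}\,p(F)=\pi(F).
\]
Give mass $\pi(F)$ to each pair $(F,v)$ in which $v$ is a vertex at height $k$
in $F$. The identity says that these measures are consistent in $k$, and for
$k=0$ the total mass is $1$. By Kolmogorov's extension theorem there are nested
random finite mobiles $\bF_0\subset\bF_1\subset\cdots$ with roots
$z_0,z_1,\dots$ such that $z_{k+1}$ is the parent of $z_k$, the fringe subtree
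at $z_k$ is $\bF_k$, and
\begin{equation}\label{eq:sin}
\Pr\bigl((\bF_k,z_0)=(F,v)\bigr)=\pi(F)\qquad
\text{whenever $v$ has height $k$ in $F$.}
\end{equation}

\begin{lemma}\label{le:walk}
Almost surely, the labels of the type $1$ vertices among $z_1,z_2,\dots$ are
unbounded below.
\end{lemma}

\begin{proof}
Let $m_{ij}(\delta)$ be the mean number of type $j$ children of a type $i$
vertex whose label is the parent's label minus $\delta$. By~\eqref{eq:sin}, the
probability that $z_0,\dots,z_k$ have types $i_0,\dots,i_k$ and successive label
increments $\delta_1,\dots,\delta_k$ is
\[
\alpha_{i_k}\prod_{l=1}^k m_{i_li_{l-1}}(\delta_l)
=\alpha_{i_0}\prod_{l=1}^k
\frac{\alpha_{i_l}\,m_{i_li_{l-1}}(\delta_l)}{\alpha_{i_{l-1}}}.
\]
So the types form a finite irreducible Markov chain, and given the types the
increments are independent. In particular, type $1$ occurs infinitely often, and
the labels at these times form a random walk with i.i.d.\ steps.

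Reverse the order of a brood and negate its relative labels. This reverses the
sequence of increments in~\eqref{eq:rule}, so it preserves both the rule and the
probability~\eqref{eq:brood}. Hence $m_{ij}(\delta)=m_{ij}(-\delta)$, and the
steps of the walk are symmetric.

Finally, choose $s\ge3$ with $q_s>0$. With positive probability, a black vertex
of type $i=3$ (for even $s$) or $i=4$ (for odd $s$) has
$\lfloor(s-1)/2\rfloor\ge1$ children, all of type $1$. Rule~\eqref{eq:rule}
allows their labels all to be smaller than its own, by $\delta=1$ or
$\delta=\frac12$ respectively. Thus $m_{i1}(\delta)=m_{i1}(-\delta)>0$. Two
excursions from type $1$ that differ only in the sign of this first increment
give different steps. So the steps are not almost surely zero, and the walk is
unbounded below.
\end{proof}

\subsection{Claim c)}

\begin{lemma}\label{le:local}
Let $T$ be a tree in the domain of $\Psi$, let $v$ be a black vertex, and let
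$w$ be a type $1$ ancestor of $v$ with
\begin{equation}\label{eq:low}
\ell(w)<\ell(v)-\deg(v)-r .
\end{equation}
Then $U_r(\Psi(T),f_v)$ depends only on $(T_w,v)$. In particular, it equals
$U_r(\Psi(T_w),f_v)$.
\end{lemma}

\begin{proof}
Call $\lceil\ell\rceil$ the \emph{level} of a white corner with label $\ell$.
By~\eqref{eq:rule}, from one white corner to the next the level drops by at most
one, and it can drop only on arrival at a type $1$ corner. So the successor of a
corner is the next white corner of lower level. If we label $o$ by the minimal
level minus one, then every arc descends exactly one level. The labels at the
two ends of an edge of $\Psi(T)$ therefore differ by at most one.

The white corners of $T_w$ form an interval of the contour that begins and ends
at $w$. Call a white vertex of $T_w$ \emph{high} if its label exceeds $\ell(w)$.
An arc leaving a high vertex ends no later than the last corner of $w$. An arc
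arriving at a high vertex starts from, and passes over, only corners of still
higher level. Hence it starts after the first corner of $w$. So all arcs at high
vertices run inside the interval, and can be found from $T_w$ alone. As arcs do
not cross, $T_w$ also determines the cyclic order of the arcs and tree edges
around each high vertex.

The parent of $v$ lies on the boundary of $f_v$. It is either a vertex with
label $\ell(v)$, or the midpoint of an edge whose ends have label
$\ell(v)-\frac12$. The boundary is a closed walk of length $\deg(v)\ge1$, so its
vertices have labels at least
$\ell(v)-\frac12-\lfloor\deg(v)/2\rfloor\ge\ell(v)-\deg(v)$.
By~\eqref{eq:low}, all vertices of $U_r(\Psi(T),f_v)$ have labels above
$\ell(w)$, and so do the type $2$ midpoints of their edges. Now start from the
tree edge joining $v$ to its parent, trace the boundary of $f_v$, and explore up
to distance $r$. By induction, we only ever need the cyclic order of arcs and
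tree edges around high vertices of $T_w$.
\end{proof}

\subsection{Conclusion of the proof}

Let $\cC_r$ be the set of pairs $(F,v)$ in which $v$ is a black vertex of the
finite mobile $F$, and the root of $F$ is the nearest type $1$ ancestor of $v$
satisfying~\eqref{eq:low}. Let $B$ be the event that $z_0$ is black. On $B$,
Lemma~\ref{le:walk} shows that almost surely exactly one of the pairs
$(\bF_k,z_0)$ belongs to $\cC_r$. From that index on, Lemma~\ref{le:local} shows
that $U_r(\Psi(\bF_k),f_{z_0})$ is the same for all $k$ such that $z_k$ has
type~$1$. Along these $k$, the maps $(\Psi(\bF_k),f_{z_0})$ thus converge to a
locally finite map $(\mM_\infty,f_\infty)$ with $\deg(f_\infty)=\deg(z_0)$. It
is infinite, since the number of vertices of $\Psi(\bF_k)$ tends to infinity.

\paragraph{Lower bound.}
Let $g\ge0$ be a function of face-rooted maps that depends only on $U_r$. Each
black vertex of $\bT_n$ has at most one nearest type $1$ ancestor
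satisfying~\eqref{eq:low}. Hence, by Lemma~\ref{le:local},
\[
\sum_{f}g(\mM_n,f)\ \ge\ \sum_{(F,v)\in\cC_r}N_F(\bT_n)\,g(\Psi(F),f_v),
\]
where $f$ ranges over the faces of $\mM_n$. Claim~a), Fatou's lemma
and~\eqref{eq:sin} give
\begin{equation}\label{eq:fatou}
\liminf_{n\to\infty}\frac1{|\bT_n|}\sum_f g(\mM_n,f)
\ \ge\sum_{(F,v)\in\cC_r}\pi(F)\,g(\Psi(F),f_v)
\ =\ \Ex[g(\mM_\infty,f_\infty);B].
\end{equation}

\paragraph{No mass is lost.}
The face degrees sum to twice the number of edges. By~\eqref{eq:counts} and
Claim~a),
\[
\frac1{|\bT_n|}\sum_f\deg(f)\longrightarrow2(\alpha_1+\alpha_3+\alpha_4).
\]
On the other hand, $\alpha A=\alpha$ implies $\alpha_2=\alpha_4$, and
with~\eqref{eq:deg} it gives
\[
\Ex[\deg(f_\infty);B]
=2\alpha_3+\alpha_4+\sum_{i\in\{3,4\}}\alpha_i(2m_{i1}+m_{i2})
=2\alpha_3+\alpha_4+2\alpha_1+\alpha_2
=2(\alpha_1+\alpha_3+\alpha_4).
\]
If $g$ is local and $0\le g(M,f)\le\deg(f)$, we may apply~\eqref{eq:fatou} to
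both $g$ and $\deg-g$. As the two values above agree, we obtain
\begin{equation}\label{eq:limit}
\frac1{|\bT_n|}\sum_f g(\mM_n,f)\longrightarrow\Ex[g(\mM_\infty,f_\infty);B].
\end{equation}

\paragraph{The three kinds of root.}
Let $\varphi$ be a local function of face-rooted, half-edge-rooted or
vertex-rooted maps, with values in $[0,1]$. Define $g_\varphi(M,f)$ to be,
respectively,
\[
\varphi(M,f),\qquad\sum_h\varphi(M,h),\qquad
\sum_h\frac{\varphi(M,h^-)}{\deg(h^-)} .
\]
Here $h$ ranges over the $\deg(f)$ half-edges with $f$ on their left, and $h^-$
is the origin of $h$. In each case $g_\varphi$ is local, $0\le g_\varphi\le\deg$,
and $\sum_fg_\varphi(M,f)=\sum_u\varphi(M,u)$, where $u$ ranges over all roots of
the given kind. The function $g_1$ obtained from $\varphi=1$ is strictly
positive. So~\eqref{eq:limit} yields
\[
\Ex[\varphi(\mM_n,u_n)\mid\mM_n]
=\frac{\sum_fg_\varphi(\mM_n,f)}{\sum_fg_1(\mM_n,f)}
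\longrightarrow
\frac{\Ex[g_\varphi(\mM_\infty,f_\infty);B]}{\Ex[g_1(\mM_\infty,f_\infty);B]}.
\]
The right side equals $\Ex[\varphi(\hat\mM)]$ for the following rooted map
$\hat\mM$. Condition on $B$, bias the law of $(\mM_\infty,f_\infty)$ by $g_1$,
and choose the root $f_\infty$, $h$ or $h^-$ with probability proportional to
its term in $g_1$. This construction does not involve the notion of size. The
convergence holds for all $\varphi$ on the single almost sure
event~\eqref{eq:good}, so it is the asserted convergence of laws.

\paragraph{Finite faces.}
In the half-edge case, the face to the left of the root of $\hat\mM$ is
$f_\infty$, which has finite degree. Reversing the root half-edge and rotating
it one step around its origin are continuous operations that permute the
half-edges of any finite map. They therefore preserve the law of $\hat\mM$.
Every half-edge is reached by finitely many of these operations, so almost
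surely all faces have finite degree. Since $g_1>0$, the same holds for
$\mM_\infty$ on $B$, and hence for all three limits. This proves
Theorem~\ref{te:main}.\qed

\section{Unmarked maps and vertex weights}

Let $\tilde\mM_n$ be the Boltzmann map of size $n$ with a root edge but no
marked vertex.

\begin{corollary}\label{co:unmarked}
Theorem~\ref{te:main} also holds for $\tilde\mM_n$, with the same limits.
\end{corollary}

\begin{proof}
Mark a uniform vertex of $\tilde\mM_n$. The resulting law is that of $\mM_n$
biased by $1/V_n$, where $V_n$ is the number of vertices of $\mM_n$. Its density
is thus at most $1/\Ex[1/V_n]$. By Claim~a), $V_n/n$ converges almost surely to
$\alpha_1/(\alpha\cdot\gamma)$, so this bound is $O(n)$. Hence
Lemma~\ref{le:conc} and~\eqref{eq:good} remain valid. The rest of the proof used
nothing else about $\bT_n$, except that $|\bT_n|\to\infty$.
\end{proof}

For each $t>0$ there is a $\lambda>0$ that makes the weights
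$q_k=t^{-1}\lambda^k$ critical, by the computation in the proof
of~\cite[Thm.~2]{Q}. By Euler's formula, the corresponding map $\tilde\mM_n$ with
$n$ edges is the random map with weight $t$ per vertex. So
Corollary~\ref{co:unmarked} also gives the quenched limit of~\cite[Thm.~2]{Q}
for this model, now in the almost sure sense.

\end{document}
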